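\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\Leb}{\mathcal{L}^{n+1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\vphi}{\varphi}
\newcommand{\wire}{\mathbf{W}}
\newcommand{\en}{\mathbf{e}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\sm}{\mathbf{s}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\dist}{dist}
\newcommand{\weakstar}{\stackrel{*}{\rightharpoonup}}
\newcommand{\mres}{\mathbin{\vrule height 1.6ex depth 0pt width 0.13ex\vrule height 0.13ex depth 0pt width 1.3ex}}

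\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{On the dry limit of Gauss's capillarity theory without minimality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the capillarity model for soap films, a film consists of a liquid region $E$ together with collapsed surfaces. Minimizers are known to converge to minimal surfaces as the liquid is removed. We prove this for arbitrary critical points of bounded energy whose liquid is below the ambient pressure, as it is in a Plateau border. The key is a sharp a priori estimate: if $\lambda$ is the pressure drop, then $\int_E\lambda^2+\int_{\partial^*E}\lambda$ is bounded in terms of the energy alone. It holds in every dimension, up to the wire, for any contact angle, and with gravity, and it assumes no minimality, stability or smoothness. We deduce that the liquid concentrates on the singular set of the limit, obtain universal bounds on the size of Plateau borders, and show that under gravity a film without collapsed surfaces has a maximal size.
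\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

King, Maggi and Stuvard \cite{KMS1}, following \cite{MSS}, proposed to describe a soap film hanging from a wire $\wire\subset\R^{n+1}$ as a region of liquid with small volume. Parts of such a region may collapse to zero thickness. A film is therefore a pair $(K,E)$, where $E$ is the liquid and the surface $K$ contains the reduced boundary $\pa^*E$, and its energy is
\[
\F(K,E)=\H^n(\pa^*E\setminus\wire)+2\,\H^n(K\setminus\pa^*E)\,.
\]
Novack \cite{Nov} showed that this is exactly the relaxation of Gauss's surface energy under a spanning condition. Informally, a film is in equilibrium when the surface tensions balance and its mean curvature satisfies
\begin{equation}\label{informal}
H=-\la\quad\text{on }\pa^*E\,,\qquad H=0\quad\text{on }K\setminus\pa^*E\,.
\end{equation}
Here the \emph{suction} $\la$ is the pressure of the air minus the pressure of the liquid.

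The model is meant to explain what happens in the \emph{dry limit} $|E|\to0$. The film should become a minimal surface, and the remaining liquid should gather in thin channels, the Plateau borders, along the singular lines of that surface \cite{WH}. The existing proofs of such statements concern minimizers. But one frame can carry several films with different areas, and the physical argument for this picture uses only the balance of forces \eqref{informal}. Without minimality there are no competitors to compare with. Moreover $\la\to\infty$ when Plateau borders form, so the usual compactness theorems for surfaces with bounded mean curvature do not apply.

In this paper we carry out the dry limit for all weak solutions of \eqref{informal} with $\la>0$ and bounded energy. In brief, the results are:
\begin{enumerate}[label=(\roman*)]
\item the quantities $\la^2|E|$ and $\la\,\H^n(\pa^*E\setminus\wire)$ are bounded independently of $\la$, and both powers of $\la$ are optimal (Theorem \ref{thm estimate});
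\item as $|E|\to0$, the films converge to twice a stationary integral varifold that spans the wire, and the liquid concentrates on its singular set (Theorem \ref{thm dry});
\item the size of a Plateau border is controlled by the angles of the limiting junction; for a border between three chambers, the perimeter of the cross-section lies between $3/\la$ and $2\sqrt3/\la$, the classical value being $\pi/\la$ (Theorem \ref{thm borders});
\item under gravity, a spanning film with no collapsed part cannot be much larger than the capillary length (Corollary \ref{cor size}).
\end{enumerate}
The last item gives a length scale for soap films. The lack of one in Plateau's problem was the original motivation for the model.

Section \ref{sec:statements} gives the background and the precise statements. Section \ref{sec:prelim} fixes notation and records the tools we use, and Section \ref{sec:proofs} contains the proofs.

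\section{Statements}\label{sec:statements}

\subsection{Spanning and the capillarity model}
Let $n\ge1$, let $\wire\subset\R^{n+1}$ be closed, and put $\Om=\R^{n+1}\setminus\wire$. By a {\bf film} we mean a pair $(K,E)$ of Borel subsets of $\Om$ such that $K$ is $\H^n$-rectifiable with locally finite measure in $\Om$, $E$ has locally finite perimeter in $\Om$, and $\Om\cap\pa^*E\subset K$. Its surface energy is carried by the measure
\[
\mu=\H^n\mres(\Om\cap\pa^*E)+2\,\H^n\mres(K\setminus\pa^*E)\,,\qquad \F(K,E)=\mu(\Om)\,.
\]
This is the energy $\F_{\rm bd}$ of \cite{MNR1,Nov}. Their other energy, $\F_{\rm bk}$, is obtained by first deleting from $K$ the set $E^{(1)}$ of points where $E$ has density one, so our results cover both. The film is {\bf collapsed} if $\H^n(K\setminus\pa^*E)>0$.

A {\bf spanning class} $\C$ is a non-empty family of smooth embedded loops in $\Om$ that is closed under homotopy. Following Harrison and Pugh \cite{HP}, a relatively closed subset of $\Om$ is $\C$-spanning if it meets every loop of $\C$. We say that a film is {\bf $\C$-spanning} if the relatively closed set
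\[
Z(K,E)=\Om\cap\spt\big(\mu+\Leb\mres E\big)
\]
is. This is implied by each of the two spanning conditions used in \cite{MNR1,Nov}, because $Z(K,E)$ contains $\H^n$-almost all of $K\cup E^{(1)}$; see \cite[Theorem A.1]{MNR1}.

\subsection{Previous results on the dry limit}
The following is known about minimizers of the energy among spanning films with $|E|=v$.
\begin{itemize}
\item {\it Equilibrium}: minimizers satisfy \eqref{informal} weakly, with constant $\la$ \cite{KMS1}. In the setting of \cite{KMS1}, $\la\ge0$ whenever they are collapsed \cite{KMS2}.
\item {\it Convergence}: as $v\to0$, the measures $\mu$ subconverge to $2\,\H^n\mres S$, where $S$ solves the Harrison--Pugh Plateau problem \cite{KMS1,MNR1}.
\item {\it Plateau borders}: for $\F_{\rm bk}$, the wet and collapsed interfaces meet tangentially \cite{MNR1}. This is called the third Plateau law. The wetting of the singularities of $S$, announced in \cite{MNR1}, is the subject of \cite{MNR3}.
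\end{itemize}
It is pointed out in \cite{KMS1} that no uniform $L^p$ bound on the mean curvature can hold as $v\to0$, except possibly for $p=1$. For surfaces that are not minimizers, Maggi, Scardicchio and Stuvard \cite{MSS} proved compactness when the mean curvature tends to zero, a regime without Plateau borders. In the theory of phase transitions, the corresponding step from minimizers to all critical points is the theorem of Hutchinson and Tonegawa \cite{HT}.

\subsection{Equilibria}
\begin{definition}[Equilibrium]\label{def eq}
Let $A\subset\Om$ be open and let $\la\in C^1(A)$ be positive. A film is an {\bf equilibrium in $A$ with suction $\la$} if
\begin{equation}\label{EL}
\int\Div^KX\,d\mu+\int_E\Div(\la X)\,dx=0\qquad\forall X\in C^1_c(A;\R^{n+1})\,.
\end{equation}
Suppose that $\Om$ is bounded with smooth boundary, $\la\in C^1(\overline\Om)$ is positive, and $\sigma\in[-1,1]$. A film with $\F(K,E)<\infty$ is an {\bf equilibrium up to the wire}, with adhesion coefficient $\sigma$, if
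\begin{equation}\label{EL wire}
\int\Div^KX\,d\mu+\int_E\Div(\la X)\,dx+\sigma\int_{\pa\Om\cap\pa^*E}\Div^{\pa\Om}X\,d\H^n=0
\end{equation}
for every $X\in C^1(\overline\Om;\R^{n+1})$ tangent to $\pa\Om$. In both cases the {\bf energy measure} is
\[
\en=\mu+\la\,\Leb\mres E\,.
\]
\end{definition}

Equation \eqref{EL wire} is the first variation of the full Gauss free energy. The boundedness of $\Om$ is harmless: for a bounded film on a compact wire, we add the complement of a large ball to $\wire$. Without gravity $\la$ is constant, and with gravity it is an affine function of the height. Both cases are covered by the assumption
\begin{equation}\label{L}
|\nabla\la|\le L\,\la\,,
\end{equation}
which puts no restriction on the size of $\la$.

\begin{example}[Classical Plateau borders]\label{ex border}
Let $\la$ be constant. Take a regular polygon in $\R^2$ with $k\ge3$ sides of length $2/\la$, and remove the disks of radius $1/\la$ about its vertices to get $E$. Let $K$ consist of $\pa E$ and the $k$ rays that leave the polygon perpendicularly from the midpoints of its sides. This film is an equilibrium, and so is its product with $\R^{n-1}$. For $k=3$ it is the classical Plateau border, and
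\[
\la^2|E|=\sqrt3-\frac\pi2\,,\qquad \la\,\H^1(\pa^*E)=\pi\,.
\]
For $k\ge4$, the limit as $\la\to\infty$ is a stationary cone that violates Plateau's laws.
\end{example}

Plateau's laws are thus out of reach without some minimality. The remaining part of the physical picture is the following question.
\begin{center}
{\bf Does the balance of forces alone make a drying film converge to a minimal surface, with its liquid confined to borders along the singular set?}
\end{center}

\subsection{Main results}
The answer is yes. It rests on the following estimate, whose exponents are optimal by Example \ref{ex border}.

\begin{theorem}[A priori estimate for equilibria]\label{thm estimate}
Let $(K,E)$ be a film, and let $\la$ satisfy \eqref{L}.
\begin{enumerate}[label={\rm(\alph*)}]
\item If $(K,E)$ is an equilibrium in $B_{4r}(x)\subset\Om$, $rL\le1$, and $\Theta=r^{-n}\en(B_{4r}(x))$, then
\begin{equation}\label{interior}
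\int_{E\cap B_r(x)}\la^2\,dx+\int_{\pa^*E\cap B_r(x)}\la\,d\H^n\le C(n)\,\Theta^2\,r^{n-1}\,.
\end{equation}
\item If $(K,E)$ is an equilibrium up to the wire and $M=\en(\Om)+|\sigma|\,\H^n(\pa\Om)$, then
\begin{equation}\label{global}
\int_E\la^2\,dx+\int_{\Om\cap\pa^*E}\la\,d\H^n\le C(\Om,L)\,M^2\,.
\end{equation}
There is $v_0=v_0(\Om,L)>0$ such that, when $|E|\le v_0$, one may replace $M$ by $1+\F(K,E)$.
\end{enumerate}
\end{theorem}

The second term in \eqref{global} is the $L^1$ norm of the mean curvature, so the one bound left possible in \cite{KMS1} holds for every equilibrium. For constant $\la$ and bounded $\F$, the first term gives the pressure--volume law $\la\le C\,|E|^{-1/2}$.

\begin{theorem}[The dry limit]\label{thm dry}
Let $(K_j,E_j)$ be equilibria in $\Om$ whose suctions $\la_j$ satisfy \eqref{L} with the same $L$. Assume that $\sup_j\en_j(F)<\infty$ and $|E_j\cap F|\to0$ for every compact $F\subset\Om$. Then, along a subsequence, the following hold for some stationary integral $n$-varifold $V$ in $\Om$.
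\begin{enumerate}[label={\rm(\alph*)}]
\item The varifolds with weights $\mu_j$ converge to $2V$, and $\en_j\weakstar2\|V\|$.
\item The sets $Z(K_j,E_j)$ converge to $\spt\|V\|$ in the local Hausdorff sense in $\Om$. If the films are $\C$-spanning, then so is $\spt\|V\|$.
\item There are Radon measures $\mm$ and $\sm$ on $\Om$ with
\[
\la_j^2\,\Leb\mres E_j\weakstar\mm\,,\qquad \la_j\,\H^n\mres\pa^*E_j\weakstar\sm\,,
\]
and $\mm+\sm\le C_F\,\H^{n-1}\mres\sing V$ on every compact $F\subset\Om$.
\end{enumerate}
\end{theorem}

For equilibria up to the wire, Theorem \ref{thm estimate}(b) shows that it suffices to assume \eqref{L}, $\sup_j\F(K_j,E_j)<\infty$ and $|E_j|\to0$. The measures $\mm$ and $\sm$ record the area and the perimeter of the cross-sections of the Plateau borders, in the unit of length $1/\la_j$. The singular set of a stationary integral $n$-varifold has dimension at most $n-1$ according to the recent preprint \cite{OAI}, which we do not use.

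We can compute explicit bounds for $\mm$ and $\sm$ at junctions. We say that $V$ has a {\bf junction} in a ball $B\subset\Om$ if in $B$ it is a sum of $k\ge3$ hypersurfaces $M_1,\dots,M_k$ with multiplicities $\theta_1,\dots,\theta_k$, which are smooth up to a common boundary $\Gamma$, meet only along $\Gamma$, and have distinct unit conormals $\eta_1,\dots,\eta_k$ there. Let $\alpha_{ab}\in(0,\pi]$ be the angle between $\eta_a$ and $\eta_b$.

A junction with no liquid at all satisfies \eqref{EL}, so a lower bound needs the third Plateau law. Suppose that all $\theta_a=1$ and that $B\setminus\spt\|V\|$ consists of $k$ regions $U^a$, with $U^a$ bounded by $M_a\cup M_{a+1}$ (indices modulo $k$). We say that the films have {\bf tangential chambers} in $B$ if $B\setminus E_j$ is partitioned, up to null sets, into sets of finite perimeter $U^1_j,\dots,U^k_j$ such that:
\begin{itemize}
\item $\mu_j=\sum_a\H^n\mres\pa^*U_j^a$ in $B$;
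\item for each $\e>0$ and all large $j$, $U^a_j$ lies within distance $\e$ of $U^a$;
\item the first variation of $\pa^*U_j^a$ in $B$ is bounded by the measure $\la_j\,\H^n\mres(\pa^*U^a_j\cap\pa^*E_j)$.
\end{itemize}
The last condition says that the chambers have no edges. It follows from \eqref{EL} if their boundaries are $C^{1,1}$.

\begin{theorem}[The size of Plateau borders]\label{thm borders}
In Theorem \ref{thm dry}, suppose that $V$ has a junction in $B$. Then, in $B$,
\begin{equation}\label{upper}
\sm+\frac{n+1}{n}\,\mm\le\frac4\pi\sum_{a<b}\theta_a\theta_b\,(\pi-\alpha_{ab})\sin\alpha_{ab}\ \H^{n-1}\mres\Gamma\,.
\end{equation}
If the films have tangential chambers in $B$, then also
\begin{equation}\label{lower}
\sm\ge\sum_{a=1}^k|\eta_a+\eta_{a+1}|\ \H^{n-1}\mres\Gamma\,.
\end{equation}
If moreover $k=3$, the densities $s$ and $m$ of $\sm$ and $\mm$ with respect to $\H^{n-1}\mres\Gamma$ satisfy
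\begin{equation}\label{triple}
3\le s\le2\sqrt3\,,\qquad 0<c(n)\le m\le\frac n{n+1}\,(2\sqrt3-3)\,.
\end{equation}
\end{theorem}

When $n=1$, the classical border gives equality in \eqref{upper}. The two inequalities also restrict the limit itself. For two sheets crossing at an angle $\alpha$ they give $4\sqrt{1+\sin\alpha}\le8\sin\alpha$, so films with tangential chambers cannot produce a crossing at less than $39^\circ$. We do not prove that $s=\pi$ and $m=\sqrt3-\pi/2$ in \eqref{triple}. For $n\ge2$ this would require ruling out equilibria that oscillate along $\Gamma$ on the scale $1/\la_j$.

Finally, consider a wire held above a bath whose surface is $\{x_{n+1}=0\}$. The hydrostatic suction in $\mathbb H=\{x_{n+1}>0\}$ is $\kappa\,x_{n+1}$, where $\kappa^{-1/2}$ is the capillary length.

\begin{corollary}[Maximal size under gravity]\label{cor size}
Let $\wire\subset\mathbb H$ be compact, let $\C$ be a spanning class for $\wire$, and let $t,\kappa>0$. Let $(K,E)$ be a $t\C$-spanning film on the wire $t\wire$ that is an equilibrium in $\mathbb H\setminus t\wire$ with suction $\kappa\,x_{n+1}$, and suppose that $\en(\mathbb H\setminus t\wire)\le Mt^n$. If $(K,E)$ is not collapsed, then
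\[
t\le C(\wire,\C)\,(1+M)\,\kappa^{-1/2}\,.
\]
\end{corollary}

For smooth stable surfaces of constant mean curvature in $\R^3$, bounds on the size in terms of the curvature are classical; see \cite{RR}. The corollary replaces smoothness and stability by the natural bound on the energy.

\begin{remark}[The sign of the pressure]
Theorem \ref{thm dry} is false if $\la_j\to-\infty$ is allowed. Let $E_j$ be a union of balls of radius $r_j\to0$, centered at the points of a lattice of spacing $r_j^{n/(n+1)}$ in a fixed cube, and let $K_j=\pa E_j$. Then \eqref{EL} holds with $\la_j=-n/r_j$, the quantities $\F(K_j,E_j)$ and $|\la_j||E_j|$ are bounded, and $|E_j|\to0$. But $\mu_j$ converges to a positive multiple of Lebesgue measure on the cube.
\end{remark}

\section{Notation and Preliminaries}\label{sec:prelim}

\subsection{Notation}
We follow \cite{Mag} for sets of finite perimeter and \cite{Sim} for varifolds. The weight and first variation of a varifold $V$ are $\|V\|$ and $\delta V$. The set $\sing V$ consists of the points of $\spt\|V\|$ near which $V$ is not a constant multiple of a smooth embedded hypersurface. The volume of the unit ball of $\R^n$ is $\omega_n$. For matrices we write $A:B=\sum A_{ij}B_{ij}$, and the Fourier transform of a measure is $\hat\rho(\xi)=\int e^{-ix\cdot\xi}\,d\rho(x)$.

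Given an equilibrium, let $\nu$ be a unit normal to $K$ and let $\Pi=\Id-\nu\otimes\nu$. We set
\[
p=\la\,1_E\,,\qquad f=1_E\,\nabla\la\,,\qquad T=\Pi\,\mu+p\,\Id\,\Leb\,.
\]
The symmetric matrix-valued measure $T$ is the {\bf stress}. It satisfies $0\le T\le\Id\,\en$ and $\tr T=n\,\en+p\,\Leb$. Conditions \eqref{EL} and \eqref{L} give
\begin{equation}\label{div}
\int DX:dT=-\int f\cdot X\,dx\,,\qquad |f|\le L\,p\,.
\end{equation}

\subsection{Preliminaries}
We will use the monotonicity formula and Allard's regularity theorem for varifolds with bounded mean curvature \cite{All,Sim}, as well as the following compactness theorem.

\begin{theorem}[Allard \cite{All}, White \cite{Whi}]\label{thm AW}
Let $V_j$ be integral $n$-varifolds in an open set, with $\|V_j\|$ and $\|\delta V_j\|$ locally uniformly bounded. Then a subsequence converges to an integral varifold $V_\infty$. If the flat chains modulo two $[V_j]$ associated with $V_j$ have no boundary, then $[V_j]\to[V_\infty]$.
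\end{theorem}

Positive suction has a favorable sign in the monotonicity formula. It therefore holds for $\en$ with no error term, however large $\la$ is.

\begin{lemma}\label{lem mono}
Let $(K,E)$ be an equilibrium in $B_R(x)$, with \eqref{L} and $RL\le1$. Then $r^{-n}\en(B_r(x))$ is non-decreasing for $r\in(0,R)$. If $x\in\spt\mu$, it is at least $\omega_n$.
\end{lemma}

\begin{proof}
Let $x=0$, and test \eqref{div} with $X(y)=g(|y|)\,y$, where $g\ge0$ is non-increasing, constant near $0$, and zero near $R$. Since $|f\cdot X|\le g\,p$,
\[
\int(n\,g+|y|\,g')\,d\en+\int g\,p\,dy\le\int DX:dT\le\int g\,p\,dy\,.
\]
Thus $\int(n\,g+|y|\,g')\,d\en\le0$, which is the stated monotonicity. The lower bound holds at $\mu$-almost every center, where the density of $\mu$ is at least one. It extends to $\spt\mu$ by approximation.
\end{proof}

Our main tool is the bilinear form on symmetric $(n+1)\times(n+1)$ matrices
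\[
q(A,B)=\tr A\,\tr B-n\,A:B\,.
\]
Up to sign, this is the form that Tartar introduced for divergence-free matrix fields in homogenization \cite{Tar}. The principle that positive divergence-free tensors gain integrability is also the theme of Serre's work \cite{Ser}. What makes $q$ useful here is that it vanishes on the stress of a flat film.

\begin{lemma}\label{lem q}
If $\Pi=\Id-\nu\otimes\nu$ and $\Pi'=\Id-\nu'\otimes\nu'$ for unit vectors $\nu,\nu'$, then
\begin{equation}\label{q values}
q(\Pi,\Pi')=n\,|\nu\wedge\nu'|^2\,,\qquad q(\Pi,\Id)=n\,,\qquad q(\Id,\Id)=n+1\,.
\end{equation}
If $A$ is a complex symmetric matrix and $\omega$ is a real unit vector, then
\begin{equation}\label{q cone}
q(A,\bar A)\le2\,|\tr A|\,|A\omega\cdot\omega|\,.
\end{equation}
\end{lemma}

\begin{proof}
The identities follow from $\Pi:\Pi'=n-|\nu\wedge\nu'|^2$. The number $\tr A-A\omega\cdot\omega$ is the sum of $n$ diagonal entries of $A$ in an orthonormal basis. Hence $n|A|^2\ge|\tr A-A\omega\cdot\omega|^2$, which gives \eqref{q cone}.
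\end{proof}

The next lemma is needed only for the lower bound on $m$ in \eqref{triple}.

\begin{lemma}\label{lem three}
There is $c_1=c_1(n)\in(0,1)$ with the following property. Let $U^1,U^2,U^3$ be disjoint sets of finite perimeter in $B_1$ whose boundaries have generalized mean curvature bounded by $c_1$. If $|U^a\cap B_{c_1}|>0$ for each $a$, then $\sum_aP(U^a;B_1)>(3+c_1)\,\omega_n$.
\end{lemma}

\begin{proof}
Each $\pa^*U^a$ meets $B_{c_1}$, so $P(U^a;B_1)\ge(1-Cc_1)\,\omega_n$ by monotonicity. If the conclusion failed, we would also have $P(U^a;B_1)\le(1+Cc_1)\,\omega_n$ for each $a$. For small $c_1$, Allard's theorem then shows that in a fixed ball $B_{r_0}$ each boundary is a single graph, as close as we like to a hyperplane through the origin. So each of the three disjoint sets fills more than a third of $B_{r_0}$, which is impossible.
\end{proof}

\section{Proofs of the Main Theorems}\label{sec:proofs}

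\subsection{Proof of Theorem \ref{thm estimate}}
We apply $q$ to the stress after smoothing it at scale $\e$. The smoothed stress has size $1/\e$ near the film, so the integral of a general quadratic expression diverges like $1/\e$. For $q$ this divergence cancels. By \eqref{q values}, what remains is a sum of three non-negative terms, two of which converge to the integrals in \eqref{interior}. By \eqref{q cone} and the balance of forces, this sum cannot increase by much as $\e$ decreases.

\begin{proof}[Proof of Theorem \ref{thm estimate}(a)]
By scaling we may take $x=0$, $r=1$ and $L\le1$, and we may assume $\Theta<\infty$. Fix $\vphi\in C_c^\infty(B_2)$ with $\vphi\ge0$. In this proof $C$ depends only on $n$ and $\vphi$. Let $G_\e$ be the Gaussian with $\hat G_\e(\xi)=e^{-\e^2|\xi|^2}$, let $S=\vphi\,T$, and define
\begin{equation}\label{Q}
Q_\e=\iint G_\e(x-y)\,q\big(dS(x),dS(y)\big)=\frac1{(2\pi)^{n+1}}\int e^{-\e^2|\xi|^2}\,q\big(\hat S(\xi),\overline{\hat S(\xi)}\big)\,d\xi\,.
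\end{equation}

\medskip
\noindent\textit{Step one}: We bound $Q_\e$ from below. By \eqref{q values},
\begin{align*}
Q_\e={}&n\iint G_\e(x-y)\,\vphi(x)\vphi(y)\,|\nu(x)\wedge\nu(y)|^2\,d\mu(x)\,d\mu(y)\\
&+2n\int\vphi\,G_\e*(\vphi p)\,d\mu+(n+1)\int\vphi p\ G_\e*(\vphi p)\,dx\,.
\end{align*}
All three integrands are non-negative. As $\e\to0$, the function $G_\e*(\vphi p)$ tends to $\vphi p$ almost everywhere, and to $\vphi\la/2$ at each point of $\pa^*E$. Fatou's lemma gives
\begin{equation}\label{fatou}
I:=n\int_{\pa^*E}\vphi^2\la\,d\H^n+(n+1)\int_E\vphi^2\la^2\,dx\le\liminf_{\e\to0}Q_\e\,.
\end{equation}
Note that $I<\infty$, because $\la$ is bounded on $\spt\vphi$, and that $\|\vphi f\|_{L^2}^2\le I$.

\medskip
\noindent\textit{Step two}: For $\delta>0$ let $w_\delta(\xi)=\min\{\delta^2,|\xi|^{-2}\}$. We claim that every signed measure $\rho$ with $|\rho|\le C\,\en\mres B_2$ satisfies
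\begin{equation}\label{decay}
\int w_\delta\,|\hat\rho|^2\,d\xi\le C\,\Theta^2\,\delta\,.
\end{equation}
By Lemma \ref{lem mono}, $\en(B_2\cap B_s(y))\le\Theta s^n$ for all $y\in\R^{n+1}$ and $s>0$. Hence $G_\e*|\rho|\le C\Theta/\e$, and for every $R>0$,
\[
\int_{|\xi|\le R}|\hat\rho|^2\,d\xi\le C\iint G_{1/R}(x-y)\,d\rho(x)\,d\rho(y)\le C\,\Theta^2R\,.
\]
Using this with $R=2^i/\delta$ for $i\ge0$, and summing over dyadic shells, we obtain \eqref{decay}.

\medskip
\noindent\textit{Step three}: We now use the balance of forces. For a smooth function $v$, test \eqref{div} with
\[
X=\vphi\,\nabla v-v\,\nabla\vphi\,.
\]
The first-order terms in $DX$ form an antisymmetric matrix, so they drop out against $T$. We get
\[
\int D^2v:dS=\int v\,d\tau-\int\vphi f\cdot\nabla v\,dx\,,\qquad \tau:=D^2\vphi:T+(f\cdot\nabla\vphi)\,\Leb\,.
\]
Choosing $v(x)=e^{-ix\cdot\xi}$ and writing $\omega=\xi/|\xi|$, we find
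\begin{equation}\label{normal stress}
|\hat S(\xi)\,\omega\cdot\omega|\le\frac{|\hat\tau(\xi)|}{|\xi|^2}+\frac{|\widehat{\vphi f}(\xi)|}{|\xi|}\,.
\end{equation}
Let $0<\e<\delta$. Then $0\le\hat G_\e-\hat G_\delta\le|\xi|^2w_\delta\le1$. So \eqref{Q}, \eqref{q cone} and \eqref{normal stress} give
\[
Q_\e-Q_\delta\le C\int w_\delta\,|\tr\hat S|\,|\hat\tau|\,d\xi+C\int w_\delta^{1/2}\,|\tr\hat S|\,|\widehat{\vphi f}|\,d\xi\,.
\]
Step two applies to both $\tr S$ and $\tau$. By the Cauchy--Schwarz inequality and \eqref{fatou}, we conclude that
\begin{equation}\label{key}
I\le Q_\delta+C\,\Theta^2\,\delta+C\,\Theta\sqrt{\delta\,I}\qquad\forall\delta>0\,.
\end{equation}
Since $Q_1\le C\Theta^2$ and $I<\infty$, the case $\delta=1$ yields $I\le C\Theta^2$. Taking $\vphi=1$ on $B_1$ proves \eqref{interior}.
\end{proof}

Near the wire we replace the Fourier transform by a Neumann problem and Reilly's formula \cite{Rei}. The gradient of a Neumann solution is tangent to the wire, so it is an admissible variation.

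\begin{proof}[Proof of Theorem \ref{thm estimate}(b)]
We may assume that $\Om$ is connected. In this proof $C$ depends only on $\Om$ and $L$.

\medskip
\noindent\textit{Step zero}: We absorb the adhesion term into the stress. Let $\Sigma=\pa\Om\cap\pa^*E$ if $\sigma\ge0$, and $\Sigma=\pa\Om\setminus\pa^*E$ if $\sigma<0$. Since $\int_{\pa\Om}\Div^{\pa\Om}X=0$ for tangent fields, the last term in \eqref{EL wire} equals $|\sigma|\int_\Sigma\Div^{\pa\Om}X$. For the rest of the proof we add $|\sigma|\,\H^n\mres\Sigma$ to $\mu$, and change $\en$ and $T$ accordingly. Then $\en(\overline\Om)\le M$, and \eqref{div} holds for every $X\in C^1(\overline\Om;\R^{n+1})$ tangent to $\pa\Om$.

\medskip
\noindent\textit{Step one}: We show that
\begin{equation}\label{growth}
\en(B_r(x))\le C\,M\,r^n\qquad\forall x\in\R^{n+1},\ r>0\,.
\end{equation}
For $x\in\pa\Om$, flattening the boundary gives a field $Y$ near $x$ that is tangent to $\pa\Om$ and satisfies $Y(x)=0$ and $|DY(y)-\Id|\le C|y-x|$. Test \eqref{div} with $g(|y-x|)\,Y(y)$, where $g$ is as in Lemma \ref{lem mono}. This gives
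\[
(n-Cr)\,\en(B_r(x))\le r\,(1+Cr)\,\frac{d}{dr}\,\en(B_r(x))
\]
in the sense of distributions, for $r<1/C$. So $e^{Cr}r^{-n}\en(B_r(x))$ is non-decreasing for such $r$, and \eqref{growth} holds for centers on $\pa\Om$. It follows for all balls with $r\ge\dist(x,\pa\Om)$, and Lemma \ref{lem mono} handles the remaining ones.

\medskip
\noindent\textit{Step two}: We smooth the stress and fold it back across the wire. Let $N$ be the outer unit normal to $\Om$ and let $d=\dist(\cdot,\pa\Om)$. For $x\in\overline\Om$ near $\pa\Om$, let $\zeta(x)$ be the nearest point of $\pa\Om$, let $x^*=2\zeta(x)-x$, and let $R_x$ be the linear reflection across $N(\zeta(x))^\perp$. The map $x\mapsto x^*$ has differential $R_x+O(d(x))$ and Jacobian $J(x)=1+O(d(x))$. Let $k_\e(z)=\e^{-n-1}h(|z|^2/\e^2)$ be a smooth non-negative mollifier supported in $B_\e$. For small $\e$ and $x\in\overline\Om$, set
\[
T_\e(x)=(k_\e*T)(x)+J(x)\,R_x\,(k_\e*T)(x^*)\,R_x\,,
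\]
where the second term is zero if $d(x)\ge\e$. We claim that every smooth field $X$ on $\overline\Om$ tangent to $\pa\Om$ satisfies
\begin{equation}\label{almost}
\Big|\int_\Om T_\e:DX\,dx\Big|\le CM\Big(\sqrt\e\,\|DX\|_{L^2(\Om)}+\|X\|_{L^2(\pa\Om)}\Big)+C\,\|f\|_{L^2}\|X\|_{L^2(\Om)}\,.
\end{equation}

Put
\[
\mathcal E=\int_{\Om\cap\{d<4\e\}}\Big(|DX|+\frac{|X|}\e\Big)\,dx\,.
\]
Integrating along normals shows that $\mathcal E\le C(\sqrt\e\,\|DX\|_{L^2(\Om)}+\|X\|_{L^2(\pa\Om)})$. Extend $X$ across $\pa\Om$ by $X(x^*)=R_xX(x)$. The extension is Lipschitz because $X$ is tangent, and
\[
DX(x^*)=R_x\,DX(x)\,R_x+O\big(d(x)|DX(x)|+|X(x)|\big)\,.
\]
Let $X_\e=k_\e*X$. Since $|k_\e*T|\le CM/\e$ by \eqref{growth}, a change of variables gives
\begin{equation}\label{fold}
\Big|\int DX_\e:dT-\int_\Om T_\e:DX\,dx\Big|\le CM\,\mathcal E\,.
\end{equation}

It remains to make $X_\e$ tangent. Its normal component at $z\in\pa\Om$ is $b(z)=\int_\Om\beta(z,x)\cdot X(x)\,dx$, where
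\[
\beta(z,x)=\big[k_\e(z-x)-k_\e(z-x^*)\big]N(z)+k_\e(z-x^*)\big[N(z)+J(x)R_xN(z)\big]\,.
\]
This kernel vanishes unless $|z-x|<3\e$. In that range the second bracket is $O(\e)$, and its gradient along $\pa\Om$ in $z$ is $O(1)$. Also
\[
|z-x|^2-|z-x^*|^2=4\,d(x)\,(z-\zeta(x))\cdot N(\zeta(x))
\]
is $O(\e^3)$, and its gradient along $\pa\Om$ is $O(\e^2)$. Therefore $|\beta|+\e\,|\nabla^{\pa\Om}_z\beta|\le C\e^{-n}$. Choose a smooth $\chi$ with $\chi(0)=1$ and $\chi=0$ on $[1,\infty)$, and let
\[
Y=X_\e-\chi(d/\e)\,(bN)\circ\zeta\,.
\]
Then $Y$ is tangent to $\pa\Om$, it equals $X_\e$ where $d\ge\e$, and
\[
\e^{-1}|Y-X_\e|(y)+|DY-DX_\e|(y)\le C\e^{-n-1}\int_{\Om\cap B_{4\e}(y)\cap\{d<4\e\}}|X|\,dx\,.
\]
By \eqref{growth} and Fubini's theorem, $\int|DY-DX_\e|\,d\en\le CM\mathcal E$. Moreover $\|Y\|_{L^2(\Om)}\le C\|X\|_{L^2(\Om)}$. Testing \eqref{div} with $Y$ and using \eqref{fold}, we obtain \eqref{almost}.

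\medskip
\noindent\textit{Step three}: Let $\rho=\tr T_\e/n$, and let $\bar\rho$ be its mean over $\Om$. By \eqref{growth},
\begin{equation}\label{rho}
0\le\rho\le\frac{CM}\e\,,\qquad\int_{\Om\cap B_r(x)}(\rho+\bar\rho)\,dy\le CMr^n\quad\text{for all $x$ and $r$}\,.
\end{equation}
Let $u$ be the solution with mean zero of $\Delta u=\rho-\bar\rho$ in $\Om$ and $\pa_Nu=0$ on $\pa\Om$. We claim that
\begin{equation}\label{u}
\sqrt\e\,\|D^2u\|_{L^2(\Om)}+\|\nabla u\|_{L^2(\Om)}+\|\nabla u\|_{L^2(\pa\Om)}\le CM\,.
\end{equation}
The first term is controlled by elliptic regularity, since $\int\rho^2\le CM^2/\e$. For the second, the growth condition in \eqref{rho} implies the trace inequality $\int_\Om|v|\rho\le CM\|v\|_{W^{1,1}(\Om)}$ \cite{MZ}. Hence $\int|\nabla u|^2=-\int u\rho\le CM\|\nabla u\|_{L^2(\Om)}$.

For the third term, write $u=u_0+u_1$, where $u_0=0$ on $\pa\Om$ and $u_1$ is harmonic. The Poisson kernel of $\Om$ is bounded by $C\,P(x,z)$, where $P(x,z)=d(x)|x-z|^{-n-1}$. With $\rho_1=\rho+\bar\rho$, this gives
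\[
|\nabla u_0(z)|\le C\int_\Om P(x,z)\,\rho_1(x)\,dx\qquad\forall z\in\pa\Om\,.
\]
We have $\int_{\pa\Om}P(x,z)\,d\H^n(z)\le C$, and the larger of $|x-z|$ and $|y-z|$ is at least a quarter of $d(x)+d(y)+|x-y|$. Consequently
\[
\int_{\pa\Om}P(x,z)P(y,z)\,d\H^n(z)\le C\,\frac{d(x)+d(y)}{(d(x)+d(y)+|x-y|)^{n+1}}\,.
\]
By symmetry and \eqref{rho},
\[
\int_{\pa\Om}|\nabla u_0|^2\,d\H^n\le C\int_\Om\rho_1(x)\int_\Om\frac{d(x)\,\rho_1(y)}{(d(x)+|x-y|)^{n+1}}\,dy\,dx\le CM^2\,.
\]
Finally $\pa_Nu_1=-\pa_Nu_0$, and Rellich's inequality for harmonic functions gives $\|\nabla u_1\|_{L^2(\pa\Om)}\le C\|\pa_Nu_1\|_{L^2(\pa\Om)}$. This proves \eqref{u}.

\medskip
\noindent\textit{Step four}: We conclude. Since $\pa_Nu=0$, Reilly's formula and \eqref{u} give
\[
\int_\Om|D^2u|^2\le\int_\Om(\Delta u)^2+C\int_{\pa\Om}|\nabla u|^2\le\int_\Om(\Delta u)^2+CM^2\,.
\]
We also have $\int\rho\,\Delta u=\int(\Delta u)^2=\int\rho^2-\bar\rho^2|\Om|$ and $\bar\rho\le CM$. Expanding the square,
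\[
0\le\int_\Om\big|T_\e-\rho\,\Id+D^2u\big|^2\le\int_\Om\big(|T_\e|^2-n\rho^2\big)+2\int_\Om T_\e:D^2u+CM^2\,.
\]
The first integrand on the right is $-q(T_\e,T_\e)/n$. So \eqref{almost} with $X=\nabla u$, together with \eqref{u}, yields
\begin{equation}\label{q global}
\int_\Om q(T_\e,T_\e)\,dx\le CM^2+CM\,\|f\|_{L^2}\,.
\end{equation}
At each point, $T_\e$ is a superposition with non-negative weights of $\Id$ and of projections onto hyperplanes, since conjugation by $R_x$ preserves both types. By \eqref{q values},
\[
q(T_\e,T_\e)\ge2n\,(k_\e*\mu)(k_\e*p)+(n+1)(k_\e*p)^2\qquad\text{in }\Om\,.
\]
As $\e\to0$, the function $k_\e*(1_\Om\,k_\e*p)$ tends to $\la/2$ on $\Om\cap\pa^*E$. Let $I$ now denote the left side of \eqref{global}, which is finite. Fatou's lemma, \eqref{q global} and $|f|\le Lp$ give $I\le CM^2+CM\sqrt I$. This proves \eqref{global}.

For the last assertion, \eqref{global} gives $\int_E\la\le CM|E|^{1/2}\le M/2$ when $|E|\le v_0$. Hence $M\le2\F(K,E)+2\H^n(\pa\Om)$.
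\end{proof}

\subsection{Proof of Theorem \ref{thm dry}}
The estimate supplies the bound on the first variations that Theorem \ref{thm AW} requires. To locate the liquid, we return to \eqref{key} and let $j\to\infty$ before $\delta\to0$.

\begin{proof}[Proof of Theorem \ref{thm dry}]
\textit{Step one}: We prove (a). Let $V_j$ be the integral varifold with weight $\mu_j$. By \eqref{EL}, $\|\delta V_j\|=\la_j\H^n\mres\pa^*E_j$. By Theorem \ref{thm estimate}(a), these measures and the measures $\la_j^2\Leb\mres E_j$ are locally uniformly bounded. So along a subsequence $\mm$ and $\sm$ exist, and $V_j$ converges to an integral varifold $V_\infty$. For compact $F\subset\Om$,
\[
\int_{E_j\cap F}\la_j\le|E_j\cap F|^{1/2}\Big(\int_{E_j\cap F}\la_j^2\Big)^{1/2}\to0\,.
\]
Hence $\en_j\weakstar\|V_\infty\|$, and \eqref{div} shows that $V_\infty$ is stationary. Modulo two, $[V_j]=\pa[E_j]$ in $\Om$, and these chains tend to zero because $|E_j|\to0$ locally. By Theorem \ref{thm AW}, $[V_\infty]=0$. The multiplicity of $V_\infty$ is therefore even, that is, $V_\infty=2V$ with $V$ integral.

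\medskip
\noindent\textit{Step two}: We prove (b). Every point of $\spt\|V\|$ is a limit of points of $\spt\mu_j$. Conversely, let $\overline{B_{2r}(x)}\subset\Om$ be disjoint from $\spt\|V\|$, with $rL\le1$. Then $\en_j(B_{2r}(x))\to0$, so $\spt\mu_j$ misses $B_r(x)$ for large $j$, by Lemma \ref{lem mono}. Thus $1_{E_j}$ is almost everywhere constant on $B_r(x)$. The constant is zero for large $j$, because $|E_j\cap B_r(x)|\to0$. Hence $Z(K_j,E_j)$ eventually misses any given compact subset of $\Om\setminus\spt\|V\|$. If the films are $\C$-spanning, no loop of $\C$ can be such a subset.

\medskip
\noindent\textit{Step three}: We prove (c). Let $\vphi\ge0$ be smooth and supported in $B_{2r}(x)$, where $\overline{B_{4r}(x)}\subset\Om$ and $rL\le1$. Apply \eqref{key} to each film. The quantities $\Theta$ and $I$ are bounded in $j$. The stresses converge weakly to $2\,\Pi\,\|V\|$, so for fixed $\delta$ we may pass to the limit in $Q_\delta$. Dividing by $n$ and then letting $\delta\to0$, we get
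\begin{equation}\label{limit}
\int\vphi^2\,d\Big(\sm+\frac{n+1}n\,\mm\Big)\le4\liminf_{\delta\to0}\iint G_\delta(x-y)\,\vphi(x)\vphi(y)\,|\nu(x)\wedge\nu(y)|^2\,d\|V\|(x)\,d\|V\|(y)\,,
\end{equation}
where $\nu$ is a unit normal to $V$. If $\spt\vphi$ misses $\sing V$, then $|\nu(x)\wedge\nu(y)|\le C|x-y|$ on it, and the double integral is $O(\delta)$. So $\mm$ and $\sm$ are concentrated on $\sing V$.

By Lemma \ref{lem mono} and \eqref{interior}, $(\mm+\sm)(B_r(x))\le C_F\,r^{n-1}$ for all $x\in F$ and all small $r$. This implies $\mm+\sm\le C_F\H^{n-1}$ on $F$.
\end{proof}

\subsection{Proofs of Theorem \ref{thm borders} and Corollary \ref{cor size}}

\begin{proof}[Proof of Theorem \ref{thm borders}]
\textit{Step one}: We prove \eqref{upper} by computing the right side of \eqref{limit}, for $\vphi$ supported near a point of $\Gamma$. Pairs of points on the same sheet contribute $O(\delta)$, as before. For $a\ne b$, parametrize the sheets near $\Gamma$ by
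\[
x=z+t\,\eta_a(z)+O(t^2)\,,\qquad y=z'+t'\eta_b(z')+O(t'^2)\,,
\]
where $z,z'\in\Gamma$, $t,t'\ge0$, and the conormals point into the sheets. Since $\eta_a\ne\eta_b$, we have $|x-y|\ge c\,(|z-z'|+t+t')$. We rescale $z'-z$, $t$ and $t'$ by $\delta$ and use dominated convergence. The integral over $M_a\times M_b$ tends to
\[
\theta_a\theta_b\int_\Gamma\vphi^2\sin^2\alpha_{ab}\int_0^\infty\!\!\int_0^\infty G'(t\eta_a-t'\eta_b)\,dt\,dt'\,d\H^{n-1}\,,
\]
where $G'$ is a radial Gaussian of mass one on the plane normal to $\Gamma$. If $\alpha_{ab}<\pi$, the map $(t,t')\mapsto t\eta_a-t'\eta_b$ has Jacobian $\sin\alpha_{ab}$, and its image is a sector of angle $\pi-\alpha_{ab}$. So the limit equals
\[
\theta_a\theta_b\int_\Gamma\vphi^2\,\frac{(\pi-\alpha_{ab})\sin\alpha_{ab}}{2\pi}\,d\H^{n-1}\,.
\]
This formula is also correct where $\alpha_{ab}=\pi$, since both integrands vanish there. Summing over ordered pairs gives \eqref{upper}.

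\medskip
\noindent\textit{Step two}: We prove \eqref{lower}. The assumptions imply that $U_j^a\to U^a$ locally in measure in $B$. The sum of the perimeter measures of the $U^a_j$ converges to $2\|V\|$, which is the sum of the perimeter measures of the $U^a$. By lower semicontinuity, each perimeter measure converges separately. By Reshetnyak's continuity theorem, the varifolds $V_j^a$ of $\pa^*U^a_j$ converge to the varifolds $V^a$ of $M_a\cup M_{a+1}$.

Almost every point of $B\cap\pa^*E_j$ lies on the reduced boundary of exactly one chamber. Therefore $\sum_a\|\delta V_j^a\|\le\la_j\H^n\mres\pa^*E_j$, and in the limit $\sum_a\|\delta V^a\|\le\sm$. The sheets are minimal, so $\|\delta V^a\|=|\eta_a+\eta_{a+1}|\,\H^{n-1}\mres\Gamma$. This is \eqref{lower}.

If $k=3$, stationarity forces $\alpha_{ab}=2\pi/3$. Then \eqref{upper} and \eqref{lower} read $s+\frac{n+1}nm\le2\sqrt3$ and $s\ge3$. These give all of \eqref{triple} except the lower bound on $m$.

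\medskip
\noindent\textit{Step three}: We show that, for $k=3$, every cross-section of the junction contains the center of a ball of liquid with radius comparable to $1/\la_j$. Fix $x_0\in\Gamma$, and let $c_1$ be as in Lemma \ref{lem three}. The density of $2V$ at $x_0$ is three. So we can choose a small $r_1$, and then $r_2\ll r_1$, such that $\en_j(B_{r_1+r_2}(x_0))\le(3+c_1)\,\omega_nr_1^n$ for large $j$. By Lemma \ref{lem mono},
\begin{equation}\label{density three}
\mu_j(B_r(x))\le(3+c_1)\,\omega_n\,r^n\qquad\forall x\in B_{r_2}(x_0),\ r\le r_1\,.
\end{equation}
Let $\Lambda_j=\sup_{B_{2r_2}(x_0)}\la_j$. By \eqref{L} we may assume that $\la_j\ge\Lambda_j/2$ on this ball. We have $\Lambda_j\to\infty$, since otherwise $\sm\le C\|V\|$ near $x_0$, contrary to $s\ge3$. Set $\rho_j=c_1/\Lambda_j$, and define the open sets
\[
O_j^a=\big\{x\in B_{r_2}(x_0):|U_j^a\cap B_{c_1\rho_j}(x)|>0\big\}\,,\qquad a=1,2,3\,.
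\]
By \eqref{density three} and Lemma \ref{lem three}, rescaled to $B_{\rho_j}(x)$, these three sets have no common point.

For small $t>0$, let $D\subset\R^2$ and $D'\subset\R^{n-1}$ be the closed balls of radius $t$ about the origin. Choose a $2$-bi-Lipschitz chart $\Phi:D\times D'\to B_{r_2}(x_0)$ with $\Phi(0)=x_0$ that takes the standard triple junction to $\spt\|V\|$. Regard $D$ as a triangle whose vertices are the midpoints of the boundary arcs of its three sectors. Uniformly in $z\in D'$, the image under $\Phi(\cdot,z)$ of the side opposite the $a$-th vertex is at positive distance from $U^a$. It therefore misses $O^a_j$ for large $j$.

If the sets $O_j^a$ covered $\Phi(D\times\{z\})$, they would have a common point by the Knaster--Kuratowski--Mazurkiewicz lemma. So for each $z\in D'$ there is a point $x_z\in\Phi(D\times\{z\})$ in none of them. This means that $B_{c_1\rho_j}(x_z)\subset E_j$, up to a null set. Let $z$ run through a grid of spacing $4c_1\rho_j$ in $D'$. We obtain at least $c(n)(t/\rho_j)^{n-1}$ such balls, which are disjoint and contained in $B_{4t}(x_0)$. Hence
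\[
\int_{E_j\cap B_{4t}(x_0)}\la_j^2\,dx\ge c(n)\,\Lambda_j^2\,\rho_j^2\,t^{n-1}\ge c(n)\,t^{n-1}\,.
\]
In the limit, $\mm(\overline{B_{4t}(x_0)})\ge c(n)\,t^{n-1}$ for all small $t$. Since $x_0\in\Gamma$ was arbitrary, $m\ge c(n)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor size}]
Rescale by $1/t$. The wire becomes $\wire$, the suction becomes $\la=\kappa t^2x_{n+1}$, and $\en(\mathbb H\setminus\wire)\le M$. Any loop of $\C$ can be pushed up into $\mathbb H$ by an isotopy of $\Om$ that moves only points below the wire. Fix such a loop $\gamma$, and let $5r=\dist(\gamma,\wire\cup\pa\mathbb H)$. Since the film is spanning, there is a point $x\in\gamma\cap Z(K,E)$.

On $B_{4r}(x)$ we have $|\nabla\la|\le\la/r$ and $\la\ge\Lambda:=\kappa t^2r$. As the film is not collapsed, $\mu=\H^n\mres\pa^*E$ in $\Om$, and \eqref{interior} gives
\[
\Lambda\,\en(B_r(x))\le C(n,r)\,M^2\,.
\]
If $\spt\mu$ meets $B_{r/2}(x)$, then $\en(B_r(x))\ge\omega_n(r/2)^n$ by Lemma \ref{lem mono}. Otherwise $B_{r/2}(x)\subset E$ up to a null set, and $\en(B_r(x))\ge\Lambda\,|B_{r/2}|$. In both cases $\Lambda\le C(n,r)(1+M)^2$, which is the claim.
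\end{proof}

\end{document}
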